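\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\io}{\int_\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Total Collapse onto Finite Sets for a Keller--Segel-type Model with Density-suppressed Motility in General Planar Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long-time behavior of the fully parabolic system
\[
u_t=\Delta(ue^{-v}),\qquad v_t-\Delta v+v=u
\]
with no-flux conditions in an arbitrary smooth bounded domain $\Omega\subset\R^2$. Its solutions are known to be global, and some are unbounded. For all initial data whose mass $M$ is not a multiple of $4\pi$, and with no symmetry assumption, we prove that the solution either converges to an equilibrium or sends its entire mass into a fixed finite set $S\subset\Ob$. In the second case $u\to0$ locally uniformly off $S$ as $t\to\infty$.

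If $S$ has $k$ interior and $l$ boundary points, then $8\pi k+4\pi l<M$. Conversely, every finite set satisfying this inequality is approximated arbitrarily well by blowup sets of solutions with mass $M$. The proof transforms the system into a logarithmic diffusion equation whose solution decreases pointwise, and follows this solution up to its extinction time.
\end{abstract}

\section{Introduction}
Bacteria whose motility is repressed by a signal that they secrete can trap themselves and form patterns \cite{Fu,Liu}. When growth is neglected and the motility decays exponentially, the cell density $u$ and the signal concentration $v$ satisfy
\begin{equation}\label{sys}
\begin{cases}
u_t=\Delta(ue^{-v}),&x\in\Omega,\ t>0,\\
v_t-\Delta v+v=u,&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0,&x\in\partial\Omega,\ t>0,\\
u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0,&x\in\Omega.
\end{cases}
\end{equation}
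Here $\Omega\subset\R^2$ is a smooth bounded domain. This problem has the same equilibria as the classical Keller--Segel system, whose first equation is $u_t=\nabla\cdot(\nabla u-u\nabla v)$. Both systems conserve the mass $M=\io u$ and dissipate
\[
\F=\io\Big(u\log u+\frac12|\nabla v|^2+\frac12v^2-uv\Big)dx.
\]

Tao and Winkler \cite{TW} obtained global bounded solutions for motilities that stay away from zero. For vanishing motilities, Fujie and Jiang \cite{FJ20,FJ21} introduced a comparison method which excludes finite-time blowup. They showed in \cite{FJ21} that all solutions of \eqref{sys} are global, that they are bounded if $M<4\pi$, and that some are unbounded if $M\in(8\pi,\infty)\setminus4\pi\N$. The critical mass was also identified by Jin and Wang \cite{JW}, and the postponement of blowup was studied by Burger, Lauren\c cot and Trescases \cite{BLT}. We refer to \cite{FS,JLZ} for higher dimensions.

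These unbounded solutions are found by contradiction: their energy lies below that of every equilibrium. Such an argument does not describe them. The closest result in this direction that we know is due to Soga \cite{Soga}, who proved the formation of a Dirac mass at the origin for radial solutions and gave a sufficient condition for the failure of mass quantization. Without symmetry, one has to decide whether the aggregates settle down, how many there can be, where they can sit, and whether any mass stays outside them. These questions are at the heart of the comparison with the Keller--Segel system proposed in \cite{FJ21}. For the parabolic--elliptic version of the latter, aggregates carry quantized masses, in units of $8\pi$ in the interior and $4\pi$ on the boundary \cite{Suz}.

For $M\notin4\pi\N$, our answers are the following.
\begin{enumerate}[(I)]
\item Every unbounded solution concentrates all of its mass on a fixed finite set $S$. This holds as $t\to\infty$, without extracting a sequence of times; see Theorem \ref{T1}.
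\item The numbers $k$ and $l$ of interior and boundary points of $S$ satisfy $8\pi k+4\pi l<M$. Every configuration allowed by this inequality is a limit of blowup sets; see Theorems \ref{T1} and \ref{T3}.
\item Collapse persists under perturbations of the data, and $S$ varies upper semicontinuously; see Theorem \ref{T2}.
\end{enumerate}

We now explain the method. Let $y$ be the mean-free Neumann potential of $u$, and let $\sigma(t)$ be the time integral of the mean of $ue^{-v}$. The function $V=e^{y-\sigma}$ satisfies
\begin{equation}\label{logdiff}
e^{\sigma}V_t=-au=a\big(\Delta\log V-M/|\Omega|\big),\qquad a=e^{y-v},
\end{equation}
and the comparison method bounds $a$ above and below by positive constants. After a change of time, \eqref{logdiff} is a logarithmic diffusion equation, and $t=\infty$ becomes its extinction time. For $a\equiv1$ it is an unnormalized form of the mean field flow of Cast\'eras \cite{Cas}.

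We first show that $\io e^y$ grows at least like a negative power of $\io V$. For this we combine $\F$ with the mean field functional and use a quantization lemma that tolerates $L^1$ errors. Next, since $V$ decreases pointwise, a region containing a small share of $\io V$ is cleared out for good, apart from a thin boundary layer. The growth of $\io e^y$ makes the widths of successive layers summable, and this produces the set $S$. At that stage we only know that $u$ concentrates on $S$ on average in time. To exclude short excursions of mass, we repeat the clearing-out argument while approaching an arbitrary finite time, and then use an almost monotone logarithmic moment.

Section 2 contains the statements. Section 3 collects the elliptic tools. In Section 4 we derive \eqref{logdiff} and separate bounded from unbounded solutions. Total collapse is proved in Section 5, and Section 6 deals with the stability and the location of the blowup set.

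\section{Main Results}
We always assume that
\begin{equation}\label{ini}
(u_0,v_0)\in C^0(\Ob)\times W^{1,\infty}(\Omega),\qquad u_0,v_0\ge0,\qquad M=\io u_0>0.
\end{equation}
For $E\subset\Ob$ we write $E_r=\{x\in\Ob:\dist(x,E)<r\}$, and $B_r(x)=\{x\}_r$. Put
\[
m_*(x)=\begin{cases}8\pi,&x\in\Omega,\\4\pi,&x\in\partial\Omega,\end{cases}
\qquad m_*(S)=\sum_{x\in S}m_*(x).
\]

\begin{theorem}\label{T1}
Assume \eqref{ini} and $M\notin4\pi\N$. The solution of \eqref{sys} satisfies exactly one of the following alternatives.
\begin{enumerate}[(i)]
\item It is bounded and converges in $C^2(\Ob)$ to an equilibrium.
\item There is a nonempty finite set $S=\{x_1,\dots,x_k\}\subset\Ob$ with $m_*(S)<M$ such that
\[
u(\cdot,t)\to0\quad\text{locally uniformly in }\Ob\setminus S\text{ as }t\to\infty.
\]
Thus, for any small $r>0$, the weights $m_j(t)=\int_{B_r(x_j)}u(\cdot,t)$ satisfy
\[
u(\cdot,t)-\sum_{j=1}^km_j(t)\delta_{x_j}\overset{*}{\rightharpoonup}0,\qquad\sum_{j=1}^km_j(t)\to M.
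\]
Moreover, $\liminf_{t\to\infty}m_j(t)>m_*(x_j)/2$, and there is $C>0$ such that for all $j$ and all large $t$,
\[
C^{-1}\log t\le\|v(\cdot,t)\|_{L^\infty(\Omega)}\le C\log t,\qquad\sup_{B_r(x_j)}u(\cdot,t)\ge t^{1/C}.
\]
\end{enumerate}
\end{theorem}

In case (ii), $S$ is the blowup set, and we say that the solution \emph{collapses onto} $S$.

\begin{remark}
Call a finite sum $\sum m_j\delta_{x_j}$ quantized if $m_j\in m_*(x_j)\N$ for all $j$. If $M\in4\pi\N$, our proof gives the same conclusion, with $m_*(S)\le M$, unless $u(\cdot,t_n)$ converges to a quantized measure along some sequence $t_n\to\infty$. Indeed, if no such sequence exists, Lemma \ref{gap} yields \eqref{gapeq} along the orbit, which is all that is needed. We do not describe the remaining case. Nor do we claim that the individual weights $m_j(t)$ converge when $k\ge2$.
\end{remark}

Let $\mathcal X$ be the set of data in $W^{1,\infty}(\Omega)^2$ that satisfy \eqref{ini} and $M\notin4\pi\N$, with the norm topology.

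\begin{theorem}\label{T2}
Suppose that the solution with data $(u_0,v_0)\in\mathcal X$ collapses onto $S$, and let $\varepsilon>0$. Then every solution with data sufficiently close to $(u_0,v_0)$ in $\mathcal X$ collapses onto a subset of $S_\varepsilon$.
\end{theorem}

The next result shows that the condition $m_*(S)<M$ is sharp.

\begin{theorem}\label{T3}
Let $M\notin4\pi\N$, and let $T\subset\Ob$ be a nonempty finite set with $m_*(T)<M$. For every $\varepsilon>0$, some solution of mass $M$ collapses onto a set at Hausdorff distance at most $\varepsilon$ from $T$.
\end{theorem}

In particular, the largest possible number of blowup points is exactly $\lfloor M/4\pi\rfloor$. For a single point we can say more.

\begin{corollary}\label{C1}
If $4\pi<M<8\pi$, every unbounded solution satisfies $u(\cdot,t)\overset{*}{\rightharpoonup}M\delta_{x_0}$ for some $x_0\in\partial\Omega$, and every $x_0\in\partial\Omega$ occurs. If $8\pi<M<16\pi$ and $M\ne12\pi$, then for every $x_0\in\Omega$ there is a solution with $u(\cdot,t)\overset{*}{\rightharpoonup}M\delta_{x_0}$.
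\end{corollary}

\section{Preliminaries}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. For a density $f$ we write $f(E)=\int_Ef$, or $f(t;E)$ if $f$ depends on time. The following facts are known.

\begin{theorem}\label{known}
Under \eqref{ini}, problem \eqref{sys} has a unique global nonnegative classical solution. Its mass is constant, $u>0$ for $t>0$, and
\[
\F'=-D,\qquad D=\io\frac{|\nabla R|^2}{R}+\|v_t\|_2^2,\qquad R=ue^{-v}.
\]
A bounded solution converges in $C^2(\Ob)$ to an equilibrium. For each $t$, the map $(u_0,v_0)\mapsto(u(t),v(t))$ is continuous from $\mathcal X$ to $W^{1,4}(\Omega)^2$.
\end{theorem}

The last assertion is part of Amann's theory \cite{Am}. The others are in \cite[Theorem 2.1 and Section 6]{FJ21}, where convergence is deduced from the \L ojasiewicz--Simon inequality of \cite{FLP}.

\subsection{Exponential Integrability}
Let $G$ be the mean-free Neumann Green function of $-\Delta$, and let $d(x)=\dist(x,\partial\Omega)$. Conformal flattening of the boundary and reflection give the standard estimate (see \cite{Suz})
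\begin{equation}\label{green}
G(x,x')=\frac1{2\pi}\log\frac1{|x-x'|}+\frac1{2\pi}\log\frac1{|x-x'|+d(x)}+O(1).
\end{equation}
In this section $u\ge0$ is any continuous function whose mass $M$ lies in a fixed compact set $I\subset(0,\infty)$. Set
\[
y=\io G(\cdot,x')u(x')\,dx',\qquad w=(1-\Delta)^{-1}u,\qquad q=2+\frac{\max I}{\pi},
\]
where $\Delta$ carries Neumann conditions. The function $w\ge0$ is bounded in every $L^p$, $p<\infty$, and $-\Delta(y-w)=w-M/|\Omega|$. Hence
\begin{equation}\label{yw}
\|y-w\|_{C^1(\Ob)}\le C.
\end{equation}
We also use the inequality of Brezis and Merle \cite{BM}, a consequence of Jensen's inequality. If $f$ is a nonnegative measure of mass at most $\beta<2$ on a bounded set $U\subset\R^2$, then
\begin{equation}\label{BM}
\int_U\exp\Big(\int_U\big|\log|x-x'|\big|\,df(x')\Big)dx\le C(\beta,U).
\end{equation}

Let $0<\alpha\le1$. We call $B_r(x)$ \emph{$\alpha$-heavy} if $u(B_r(x))\ge2\pi(2+\alpha)$, or if $x\in\partial\Omega$ and $u(B_r(x))\ge\pi(2+\alpha)$.

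\begin{lemma}\label{exp}
Let $0<r\le1$ and let $E\subset\Ob$ be measurable. With constants independent of $u$, $r$ and $E$, the following hold.
\begin{enumerate}[(a)]
\item $y\ge-C$ and $\io e^{y/q}\le C$.
\item If $u(E_r)\le1$, then $\|e^y\|_{L^2(E)}\le Cr^{-q}$.
\item On an $\alpha$-heavy ball of radius $r$, we have $e^y\ge C^{-1}r^{-2-\alpha}$.
\item If no $\alpha$-heavy ball of radius $r$ meets $E$, then $\int_Ee^{y/(1+\alpha)}\le C_\alpha r^{-q}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{green}, $-C\le G\le\frac1\pi\log\frac1{|x-x'|}+C$. Together with \eqref{BM}, this gives (a). It also gives (b), because the mass outside $E_r$ contributes at most $\frac M\pi\log\frac1r+C$ to $y$ on $E$. Part (c) follows from $G\ge-C$ and another consequence of \eqref{green}:
\begin{equation}\label{Glow}
G\ge\frac4{m_*(x)}\log\frac1r-C\quad\text{on }B_r(x)\times B_r(x).
\end{equation}

For (d), cover $E$ by at most $Cr^{-2}$ balls $B_{r/8}(x_i)$ with $x_i\in E$. If $d(x_i)\ge r/4$, let $f$ be the restriction of $u/(2\pi)$ to $B_r(x_i)$. Otherwise let $f$ be the restriction of $u/\pi$ to $B_r(x_i^*)$, where $x_i^*$ is a boundary point nearest to $x_i$. In both cases $f$ has mass less than $2+\alpha$, and \eqref{green} gives
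\[
y(x)\le\io\big|\log|x-x'|\big|f(x')\,dx'+\frac M\pi\log\frac1r+C,\qquad x\in B_{r/8}(x_i).
\]
Since $(2+\alpha)/(1+\alpha)<2$, we may apply \eqref{BM} and sum over $i$.
\end{proof}

\subsection{Quantization with $L^1$ Errors}
We need a version of the results of Brezis--Merle \cite{BM} and Li--Shafrir \cite{LS} that requires no pointwise control of the error. In the next lemma, balls are discs in $\R^2$.

\begin{lemma}\label{quant}
Let $\varphi_n$ be continuous functions on an open set $U\subset\R^2$, with $-\Delta\varphi_n=e^{\varphi_n}+g_n$ for signed measures $g_n$. Assume that $e^{\varphi_n}$ and $|g_n|$ converge vaguely to Radon measures $\m$ and $\mathfrak g$, and that $\mathfrak g$ has no atoms. Then every atom of $\m$ has mass in $8\pi\N$.
\end{lemma}
\begin{proof}
We pass to subsequences freely.

\emph{Step 1.} On a disc $B\Subset U$, write $\varphi_n=P_n+H_n$, where $P_n$ is the Newtonian potential of $(e^{\varphi_n}+g_n)|_B$. Then $P_n$ is precompact in $L^1(B)$. The harmonic functions $H_n\le e^{\varphi_n}+|P_n|$ are locally bounded above by the mean value property. By \eqref{BM}, $e^{\varphi_n}$ is therefore bounded in some $L^p$, $p>1$, near each point with $\m(\{x\})<4\pi$. In particular, atoms have mass at least $4\pi$.

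Consider the special case where the domains of the $\varphi_n$ exhaust $\R^2$, $\mathfrak g=0$ and $\m(\R^2)<\infty$. By Harnack's inequality for $H_n$, either $\varphi_n\to-\infty$ a.e., or $\varphi_n\to\varphi$ a.e.\ and in $L^1_{\rm loc}$. In the first case $\m$ is purely atomic. In the second, $-\Delta\varphi=\m$, and $\m$ is the sum of $e^\varphi dx$ and its atoms. An atom at $x_0$ would force $e^\varphi\ge C^{-1}|x-x_0|^{-2}$ near $x_0$, which is not integrable. So $\varphi$ is a smooth entire solution of $-\Delta\varphi=e^\varphi$ with finite mass, and this mass is $8\pi$ by \cite{CL1}. Thus, in the special case,
\begin{equation}\label{alt}
\m\text{ is purely atomic}\quad\text{or}\quad\m(\R^2)=8\pi.
\end{equation}

\emph{Step 2.} We prove the lemma for atoms of mass at most $j$ by induction on the integer $j$. There are none if $j\le12$. Assume the assertion for $j$, and let $0$ be an atom of mass $m\le j+1$. Fix $r_0$ such that $\overline B_{8r_0}\subset U$, $\m(\overline B_{8r_0})<m+\frac12$ and $\mathfrak g(\overline B_{8r_0})<\frac12$.

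Let $r_n$ be the least radius such that $\int_{B_{r_n}(x_n)}e^{\varphi_n}=m-1$ for some $|x_n|\le r_0$. Then $r_n\to0$ and $x_n\to0$. The functions $\varphi_n(x_n+r_n\,\cdot)+2\log r_n$ fall under the special case. Their limit measure $\widehat\m$ has total mass $\widehat m\in[m-1,m]$, and its atoms have mass at most $m-1$ by the choice of $r_n$. By \eqref{alt} and the induction hypothesis, $\widehat m\in8\pi\N$. It remains to show that $\widehat m\ge m$.

Let $a_n(r)$ be the mean of $\varphi_n+2\log r$ on $\partial B_r(x_n)$. For large $n$ and $2r_n\le r\le r_0$, the measure $e^{\varphi_n}+|g_n|$ has mass at most $2$ on $\{r/2<|x-x_n|<4r\}$. Rescale this annulus to unit size and decompose as in Step 1. The potential part has bounded exponential integral and bounded mean on the unit circle. The harmonic part is locally bounded above. Harnack's inequality gives universal constants $C,\beta>0$ such that
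\[
a_n(r)\le C,\qquad\int_{r<|x-x_n|<2r}e^{\varphi_n}\le Ce^{\beta a_n(r)}.
\]
Choose $L_0\ge2$ with $\widehat\m(B_{L_0})>7\pi$. For large $n$ and a.e.\ $r\in[L_0r_n,r_0]$,
\[
ra_n'(r)=2-\frac1{2\pi}(e^{\varphi_n}+g_n)(B_r(x_n))\le-1.
\]
Summing over dyadic annuli, we bound the mass of $e^{\varphi_n}$ in $\{Lr_n<|x-x_n|<r_0\}$ by $C(L_0/L)^\beta$ for every $L\ge L_0$. Hence $m\le\widehat m+C(L_0/L)^\beta$, and we let $L\to\infty$.
\end{proof}

To measure how far $u$ is from being stationary, define
\begin{equation}\label{chi}
\widetilde\mu=\frac{e^w}{\io e^w},\qquad g=\frac u{M\widetilde\mu},\qquad\chi^2=\io(g-1)^2\widetilde\mu.
\end{equation}
Note that $\io(g-1)\widetilde\mu=0$ and $\|u-M\widetilde\mu\|_1\le M\chi$.

\begin{lemma}\label{gap}
If $u_n$ has mass $M_n\in I$, $\chi_n\to0$ and $\|e^{y_n}\|_2\to\infty$, then a subsequence of $u_n$ converges weakly-$*$ to a quantized measure. Consequently, if $I\cap4\pi\N=\emptyset$, there are $\delta_0,K_0>0$ depending only on $\Omega$ and $I$ such that
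\begin{equation}\label{gapeq}
\chi\le\delta_0\quad\Longrightarrow\quad\|e^y\|_2\le K_0.
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $u_n$ and $e^{\varphi_n}:=M_n\widetilde\mu_n$ converge to the same measure $\m$ on $\Ob$. By Lemma \ref{exp}(b), $\m$ has an atom. We have
\[
-\Delta\varphi_n=e^{\varphi_n}+(u_n-M_n\widetilde\mu_n-w_n),
\]
and the last term is equi-integrable. By Lemma \ref{quant}, interior atoms have mass in $8\pi\N$.

Near a boundary point, parametrize $\Ob$ by a conformal map $\Xi$ on a half-disc, and reflect $\varphi_n\circ\Xi+\log|\Xi'|^2$ evenly. Reflection adds to the error only a fixed measure with bounded density on the diameter. Lemma \ref{quant} still applies, so boundary atoms have mass in $4\pi\N$.

Every fixed ball centered at an atom is now $1$-heavy for large $n$. Letting its radius tend to zero in Lemma \ref{exp}(c), we get $\io e^{w_n}\to\infty$. Away from the atoms, $e^{w_n}$ is locally bounded in $L^2$ by Lemma \ref{exp}(b). Hence $\m$ vanishes there, and $\m$ is quantized. Its mass belongs to $I\cap4\pi\N$, which proves the last assertion.
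\end{proof}

\section{The Logarithmic Diffusion Structure and a Dichotomy}
Fix a compact set $I\subset(0,\infty)\setminus4\pi\N$ and $Z>0$. We consider solutions with $M\in I$ and $\|v_0-w(0)\|_\infty\le Z$, where $y$, $w$, $\chi$ are now associated with $u(\cdot,t)$. A constant is \emph{structural} if it depends only on $\Omega$, $I$ and $Z$. Up to the end of Section \ref{secS}, $C$ is structural unless stated otherwise, while $C_0$ may depend on the solution.

\subsection{A Pointwise Decreasing Quantity}
Set
\[
z=v-w,\qquad h=(1-\Delta)^{-1}R,\qquad c(t)=\frac1{|\Omega|}\io R,\qquad\sigma(t)=\int_0^tc.
\]
Since $0\le R\le u$, we have $0\le c\le C$, $h\ge0$ and $\|h\|_2\le C$. The equation $u_t=\Delta R$ gives
\begin{equation}\label{key}
w_t=h-R,\qquad y_t=c-R.
\end{equation}
These identities were used in \cite{FJ21} and \cite{BLT}, respectively. The first bound below is the comparison estimate of \cite{FJ21} in a two-sided form (cf.\ \cite{JLZ}).

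\begin{lemma}\label{comp}
For all $t>0$,
\[
\|z\|_\infty+\|v-y\|_\infty\le C,\qquad\|z\|_{H^2}^2\le CD,\qquad\|R-c\|_2^2\le CcD.
\]
\end{lemma}
\begin{proof}
Let $\mathcal L=\partial_t-\Delta+1$. By \eqref{key}, $\mathcal Lz=R-h$, and so
\[
\mathcal L(z+e^{-v})=-h+(1+v)e^{-v}-e^{-v}|\nabla v|^2\le1.
\]
The comparison principle yields $z\le Z+1$. From $\mathcal Lz\ge-h$ and the $L^2$--$L^\infty$ estimate for the heat semigroup, we get $z\ge-Z-C\int_0^\infty(1+s^{-1/2})e^{-s}ds$. With \eqref{yw}, this proves the first bound. The second follows from $(1-\Delta)z=-v_t$. The third follows from $\|R-c\|_2\le C\|\nabla R\|_1$ and the Cauchy--Schwarz inequality.
\end{proof}

Thus $a=e^{y-v}$ satisfies $C^{-1}\le a\le C$. We introduce
\[
V=e^{y-\sigma},\qquad\ell=\io V,\qquad A=\io e^y=e^\sigma\ell,\qquad\mu=\frac V\ell=\frac{e^y}A,\qquad\theta=\log\frac{\ell(0)}{\ell}.
\]
Jensen's inequality gives $A\ge|\Omega|$. By \eqref{key},
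\begin{equation}\label{V}
V_t=-e^{-\sigma}au,\qquad\theta'=\frac1A\io au,\qquad\log A=\sigma-\theta+\log A(0).
\end{equation}
In particular, there is a structural $\eta\in(0,1)$ such that
\begin{equation}\label{eta}
-V_t\ge2\eta\,(-\ell')\,u.
\end{equation}

\begin{lemma}\label{clock}
We have $\sigma\le q\theta+C_0$, and $\theta(t)\to\infty$ as $t\to\infty$.
\end{lemma}
\begin{proof}
Since $V$ decreases, Lemma \ref{exp}(a) gives
\[
\ell\le\|V(0)\|_\infty^{1-1/q}\io V^{1/q}\le C_0e^{-\sigma/q},
\]
which is the first claim. If $\theta$ were bounded, then $\sigma$ and $A$ would be bounded. By \eqref{V}, $\theta'$ would then have a positive lower bound, a contradiction.
\end{proof}

\begin{lemma}\label{reg}
Suppose that $\|e^{y(t_0)}\|_{L^2(E_r)}\le K$. Then $y\le C$ on $E_{r/2}\times[t_0+1,t_0+4]$, and $\|u(t)\|_{C^\gamma(E)}\le C$ for $t\in[t_0+2,t_0+4]$. Here $C$ and $\gamma\in(0,1)$ may also depend on $E,r,K$, but not on $t_0$.
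\end{lemma}
\begin{proof}
By \eqref{V} and $c\le C$, the function $\int_{t_0}^{t_0+1}u\,dt$ is at most $Ce^{y(t_0)}$. It is therefore bounded in $L^2(E_r)$, and it has mass $M$. So its potential $\int_{t_0}^{t_0+1}y\,dt$ is bounded on $E_{r/2}$. The first claim follows because $y_t\le C$.

On this cylinder, $\varphi=y-\sigma+\sigma(t_0)$ is a bounded solution of the uniformly parabolic equation
\begin{equation}\label{nondiv}
\varphi_t=e^{-v}(\Delta\varphi-M/|\Omega|)
\end{equation}
with Neumann conditions. We use the local Krylov--Safonov and Schauder estimates \cite{Lie}, shrinking the cylinder slightly each time. At the boundary they apply after conformal flattening and even reflection.

The Krylov--Safonov estimate bounds $\varphi$, and hence $y$, in a parabolic H\"older norm. The same is true of $w$, by \eqref{yw}, the bound $\|(y-w)_t\|_2=\|c-h\|_2\le C$ and interpolation. As in \cite{JLZ}, consider the bounded function $\psi=(1-\Delta)^{-1}v$, which solves $\mathcal L\psi=w$. Schauder estimates give a H\"older bound for $v=\psi-\Delta\psi$. They then apply to \eqref{nondiv} and give a H\"older bound for $u=M/|\Omega|-\Delta\varphi$.
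\end{proof}

\subsection{A Second Energy}
Consider the mean field functional
\[
J=\frac12\|w\|_{H^1}^2-M\log\io e^w.
\]
Using $\io uw=\|w\|_{H^1}^2$ and the notation \eqref{chi}, we find
\[
\F-J=M\log M+M\io(g\log g)\,\widetilde\mu+\frac12\|z\|_{H^1}^2.
\]
The integral lies between $0$ and $\chi^2$. Hence
\begin{equation}\label{FJ}
-M\log A-C\le J\le\F+C,\qquad\F\le J+C(1+\chi^2+D).
\end{equation}

\begin{lemma}\label{diff}
There is a structural $\kappa>0$ with the following property. For each $\varepsilon>0$ there is $K>0$, depending only on $\varepsilon,\Omega,I,Z$, such that
\[
(J+K\F)'\le-\kappa\chi^2\theta'+\varepsilon\sigma'.
\]
\end{lemma}
\begin{proof}
By \eqref{key}, $J'=\io(u-M\widetilde\mu)(h-R)$. Since $u-M\widetilde\mu$ has mean zero and $h-c=(1-\Delta)^{-1}(R-c)$, Lemma \ref{comp} gives
\[
\io(u-M\widetilde\mu)h\le2M\|h-c\|_\infty\le C\sqrt{cD}\le\varepsilon\sigma'+C\varepsilon^{-1}D.
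\]
Next, $R=Mge^{-z}/\io e^w$, and
\[
(g-1)ge^{-z}=(g-1)^2e^{-z}+(g-1)(e^{-z}-1)+(g-1).
\]
The last term has zero integral against $\widetilde\mu$. As $z$ is bounded, Young's inequality and Lemma \ref{comp} yield
\[
\io(u-M\widetilde\mu)R\ge\frac{M^2}{\io e^w}\big(C^{-1}\chi^2-C\|z\|_\infty^2\big)\ge\kappa\chi^2\theta'-CD.
\]
We conclude by using $\F'=-D$.
\end{proof}

\begin{proposition}\label{dich}
Either the solution is bounded, or
\begin{equation}\label{Fdec}
\F(t)\le C_0-C_0^{-1}\theta(t)\to-\infty.
\end{equation}
Moreover, there are structural $F_0,\delta>0$ such that $\F(t_0)\le-F_0$ implies \eqref{Fdec} and
\begin{equation}\label{grow}
\log A(t)\ge\delta\big(\theta(t)-\theta(t_0)-\F(t_0)\big)-C\qquad\text{for all }t\ge t_0.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{gapeq} and \eqref{FJ}, we can choose $F_0$ so that $\chi\le\delta_0$ implies $\F>-F_0$. We apply Lemma \ref{diff} with $\varepsilon=\kappa\delta_0^2/(4q)$.

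\emph{Case 1: $\chi(t_0)\le\delta_0$ for arbitrarily large $t_0$.} Then $\F$ is bounded below, so $\int_0^\infty D<\infty$. For such a $t_0$, \eqref{gapeq} and Lemma \ref{reg} bound $y$ on $\Ob\times[t_0+1,t_0+2]$. Since $\chi^2$ is the variance of $g=M^{-1}Re^z\io e^w$ with respect to $\widetilde\mu$, on this interval we have
\[
\chi\le C\|Re^z-c\|_2\le C\sqrt D.
\]
If $t_0$ is large enough, it follows that $\chi(t_1)\le\delta_0$ for some $t_1\in[t_0+1,t_0+2]$. We iterate. The intervals $[t_j+2,t_j+4]$ cover $[t_0+2,\infty)$, so the solution is bounded by Lemma \ref{reg}.

\emph{Case 2: $\chi>\delta_0$ on $[t_0,\infty)$ for some $t_0$.} Lemmas \ref{diff} and \ref{clock} give
\begin{equation}\label{integ}
J(t)+K\F(t)+\frac\kappa2\int_{t_0}^t\chi^2\theta'\le C_0-q\varepsilon\theta(t).
\end{equation}
By \eqref{FJ}, \eqref{V} and Lemma \ref{clock}, both $J$ and $\F$ are at least $-C_0(1+\theta)$. Since $\theta'\le C$, we infer that
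\[
\int_{t_0}^t(\chi^2+D)\theta'\le C_0(1+\theta(t)).
\]
So for every large $t$ there is $s\le t$ with $\theta(s)\ge\theta(t)/2$ and $\chi^2(s)+D(s)\le C_0$. Then $\F(s)\le J(s)+C_0$ by \eqref{FJ}. Now \eqref{integ} at time $s$ and $\F(t)\le\F(s)$ give \eqref{Fdec}. In particular $A\to\infty$, so the solution is unbounded.

Finally, if $\F(t_0)\le-F_0$, then Case 2 holds with this $t_0$. We integrate Lemma \ref{diff} once more, using $\kappa\delta_0^2\ge2\varepsilon$, $\sigma'=\theta'+(\log A)'$ and $A(t_0)\ge|\Omega|$. With \eqref{FJ}, we obtain
\[
-(K+1)M\log A(t)\le(K+1)\F(t_0)-\varepsilon\big(\theta(t)-\theta(t_0)\big)+\varepsilon\log A(t)+C.
\]
This proves \eqref{grow}.
\end{proof}

\section{Total Collapse of Unbounded Solutions}
Throughout this section the solution is unbounded, so that \eqref{Fdec} holds.

\subsection{Clearing Out and the Set $S$}\label{secS}
The next lemma plays a role similar to Brakke's clearing-out lemma for mean curvature flow.

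\begin{lemma}\label{clear}
Let $\lambda>0$, and let $t_0<\dots<t_n$ satisfy $\ell(t_j)-\ell(t_{j+1})=2^{-j-1}\lambda$. Put $b_j=2^{-j}\lambda e^{\sigma(t_j)}$. Suppose that $0<r\le1$ and $V(t_0;E_r)\le\eta\lambda$. Then
\begin{equation}\label{onestep}
V(t_1;E)\le Cr^{-q}e^{-\sigma(t_0)}.
\end{equation}
Furthermore, there is a structural $C_1$ such that
\begin{equation}\label{manystep}
C_1\sum_{j<n}b_j^{-1/q}\le r\quad\Longrightarrow\quad V(t_n;E)\le\eta2^{-n}\lambda.
\end{equation}
\end{lemma}
\begin{proof}
If $u(t;E_r)>1$ throughout $[t_0,t_1]$, then integrating \eqref{eta} would give $V(t_0;E_r)>\eta\lambda$. Hence $u(t;E_r)\le1$ for some $t\in[t_0,t_1]$. Lemma \ref{exp}(b) gives $V(t;E)\le Cr^{-q}e^{-\sigma(t)}$, and \eqref{onestep} follows from the monotonicity of $V$ and $\sigma$.

With the constant $C$ of \eqref{onestep}, set $C_1=(2C/\eta)^{1/q}$ and $r_j=C_1b_j^{-1/q}$. For any set $E'$, \eqref{onestep} on $[t_j,t_{j+1}]$ shows that
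\[
V(t_j;E'_{r_j})\le\eta2^{-j}\lambda\quad\Longrightarrow\quad V(t_{j+1};E')\le\eta2^{-j-1}\lambda.
\]
Iterating this proves \eqref{manystep}.
\end{proof}

Suppose that $\F(t)\le-F_0$. Take $t_0=t$, $\lambda=\ell(t)$, and define $t_j$ by $\ell(t_j)=2^{-j}\lambda$ for all $j\ge0$. Then $b_j=A(t_j)$ and $\theta(t_j)=\theta(t)+j\log2$. By \eqref{grow}, there is a structural $C_2$ such that
\begin{equation}\label{rho}
C_1\sum_{j\ge0}b_j^{-1/q}\le\rho(t):=C_2e^{\delta\F(t)/q}.
\end{equation}
We enlarge $F_0$ so that $\rho(t)\le1$, and we define
\begin{equation}\label{S}
S=\big\{x\in\Ob:\ \mu(t;B_{3\rho(t)}(x))>\eta\ \text{ for all }t\text{ with }\F(t)\le-F_0\big\}.
\end{equation}

\begin{lemma}\label{finite}
The set $S$ is finite and nonempty, and $\mu(t;\Ob\setminus S_r)\to0$ for every $r>0$.
\end{lemma}
\begin{proof}
Since $\rho(t)\to0$ and $\mu(t)$ is a probability density, $S$ has at most $1/\eta$ points. Let $x\notin S$. Choose $t$ violating the condition in \eqref{S}, and let $\rho=\rho(t)$ and $t_j$ be as above. By \eqref{manystep}, $\mu(t_j;B_{2\rho}(x))\le\eta$ for every $j$. Then \eqref{onestep} on $[t_j,t_{j+1}]$ and the monotonicity of $V$ give
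\[
\sup_{t_{j+1}\le s\le t_{j+2}}\mu(s;B_\rho(x))\le\frac{C\rho^{-q}}{A(t_j)}\to0.
\]
By a finite covering, $\mu(t;E)\to0$ for each compact set $E$ disjoint from $S$. In particular, $S\ne\emptyset$.
\end{proof}

\subsection{Growth Rates and the Exterior Estimate}
For the rest of Section 5, constants may depend on the solution, but never on the times or radii involved.

By \eqref{grow}, \eqref{V} and Lemma \ref{clock}, we have $C^{-1}e^{\delta\theta}\le A\le Ce^{q\theta}$. Since $dt/d\theta$ is comparable to $A$, both $\theta$ and $\log A$ are comparable to $\log t$ for large $t$. Moreover, $\log(A/|\Omega|)\le\sup y\le\sigma+\sup y(0)$. Thus
\begin{equation}\label{rates}
\theta\asymp\sigma\asymp\log A\asymp\sup y\asymp\|v\|_\infty\asymp\log t\qquad\text{for large }t,
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants. We fix $\alpha\in(0,1]$ such that $\alpha\sup y\le\frac12\log A$ for large $t$.

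\begin{lemma}\label{heavy}
For all large $t$, all $x\in S$ and all $r\in[A(t)^{-1/(4q)},1]$, some $\alpha$-heavy ball of radius $r$ meets $B_{3\rho(t)}(x)$. For each fixed $r\in(0,1]$ and $x\in S$, the ball $B_r(x)$ itself is $\alpha$-heavy for all large $t$.
\end{lemma}
\begin{proof}
If the first assertion failed, Lemma \ref{exp}(d) with $E=B_{3\rho(t)}(x)$ would give
\[
\eta A\le\int_Ee^y\le A^{1/2}\int_Ee^{y/(1+\alpha)}\le CA^{3/4}.
\]
This is false for large $t$. The heavy balls of radius $A^{-1/(4q)}$ obtained in this way shrink to $x$. For large $t$ they lie in $B_r(x)$, and they can be centered on $\partial\Omega$ only if $x\in\partial\Omega$. This gives the second assertion.
\end{proof}

Heavy balls keep $\sigma$ from increasing too fast.

\begin{lemma}\label{slow}
There is $p>0$ with the following property. Let $t$ be large, $s>t$ and $\ell(s)\ge\ell(t)/2$. Then, with $b=(\ell(t)-\ell(s))e^{\sigma(t)}$,
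\[
e^{\sigma(s)-\sigma(t)}\le C(1+b)^p.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{exp}(c), if there is an $\alpha$-heavy ball of radius $r\le1$ at time $t$, then
\[
\io\min\{e^{y(t)},r^{-2-\alpha}\}\ge c_0r^{-\alpha}
\]
with a fixed $c_0\in(0,1]$. Choose $r$ so that $c_0r^{-\alpha}=1+b$.

If $r\ge A(t)^{-1/(4q)}$, such a ball exists by Lemma \ref{heavy}. Since $\|e^{y(t)}-e^{\sigma(t)}V(s)\|_1=b$, we obtain
\[
1\le\io\min\{e^{\sigma(t)}V(s),r^{-2-\alpha}\}\le r^{-(2+\alpha)(1-1/q)}e^{-(\sigma(s)-\sigma(t))/q}\io e^{y(s)/q}.
\]
The claim follows from Lemma \ref{exp}(a).

Otherwise $A(t)\le C(1+b)^{4q/\alpha}$. As $\theta(s)\le\theta(t)+\log2$, Lemma \ref{clock} and \eqref{rates} give $\sigma(s)\le C\log A(t)$, and the claim follows again.
\end{proof}

We can now replace the relative smallness in Lemma \ref{finite} by an absolute bound.

\begin{lemma}\label{outer}
There is $Q\ge1$ such that, for all $r\in(0,1]$,
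\[
\limsup_{t\to\infty}\int_{\Omega\setminus S_r}e^{y(t)}\le Cr^{-Q}.
\]
\end{lemma}
\begin{proof}
Let $E=\Ob\setminus S_r$, and let $\Lambda\ge2$ be a number to be chosen in terms of $r$. For a large time $s$, put $\lambda=\ell(s)$ and define $t_j\nearrow s$ by
\[
\ell(t_j)=(1+2^{-j})\lambda,\qquad j\ge0.
\]
These times satisfy the hypothesis of Lemma \ref{clear}. The corresponding numbers $b_j$ obey $b_0=A(t_0)/2$, $b_{j+1}\ge b_j/2$ and $b_j\to0$. Since $t_0\to\infty$ as $s\to\infty$, for large $s$ we have $b_0>\Lambda$ and, by Lemma \ref{finite},
\[
V(t_0;E_{r/2})=2\lambda\mu(t_0;E_{r/2})\le\eta\lambda.
\]

Let $n\ge1$ be the first index with $b_n\le\Lambda$, so that $b_n\ge\Lambda/2$. For $j\le n$, Lemma \ref{slow} gives $e^{\sigma(s)-\sigma(t_j)}\le Cb_j^p$. Therefore
\[
\frac\Lambda2\le b_n=2^{j-n}b_je^{\sigma(t_n)-\sigma(t_j)}\le C2^{j-n}b_j^{p+1}.
\]
Summing a geometric series, we obtain
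\[
C_1\sum_{j<n}b_j^{-1/q}\le C\Lambda^{-1/(q(p+1))}\le\frac r2,
\]
provided that $\Lambda$ is a large fixed multiple of $r^{-q(p+1)}$. By \eqref{manystep},
\[
V(s;E)\le V(t_n;E)\le\eta2^{-n}\lambda=\eta b_ne^{-\sigma(t_n)}.
\]
Hence $\int_Ee^{y(s)}\le Cb_n^{p+1}\le C\Lambda^{p+1}$, and we take $Q=q(p+1)^2$.
\end{proof}

\subsection{Vanishing of the Residual Mass}
\begin{proposition}\label{resid}
For every $r>0$, the exterior mass $M_r(t)=u(t;\Omega\setminus S_r)$ tends to zero as $t\to\infty$.
\end{proposition}
\begin{proof}
Suppose that $\omega=\sup_{r>0}\limsup_{t\to\infty}M_r(t)>0$. Set $\beta=\alpha/(2Q)$ and $\varepsilon=\beta\omega/4$. Fix $r_0$ with $\limsup_{t\to\infty}M_{r_0}(t)>\omega-\varepsilon$. For small $r<r_0$, let $L=\log(1/r)$ and
\[
\Phi(t)=ML-\sum_{x\in S}\frac{m_*(x)}{4|B_r(x)|}\int_{B_r(x)}y(t).
\]
By \eqref{green}, for $x\in S$ the average of $\frac14m_*(x)G(\cdot,x')$ over $B_r(x)$ equals $-\log\max\{r,|x'-x|\}+O(1)$, uniformly in $x'$ and in small $r$. Consequently,
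\begin{equation}\label{moment}
\Phi(t)=\io u(x,t)\log_+\frac{\dist(x,S)}r\,dx+O(1).
\end{equation}
For $x\in S$ and large $t$, Lemmas \ref{heavy}, \ref{exp}(c) and \ref{comp} give $R\le Cr^{2+\alpha}u$ on $B_r(x)$. By \eqref{key},
\begin{equation}\label{mono}
\Phi'+\pi\sigma'\le Cr^\alpha.
\end{equation}

Choose $s$ with $M_{r_0}(s)\ge\omega-\varepsilon$, and let $\mathcal I=[s-r^{-\alpha},s]$. We take $s$ so large that, throughout $\mathcal I$, \eqref{mono} holds together with
\begin{equation}\label{W}
M_r(t)\le\omega+\varepsilon,\qquad W(t):=\int_{\Omega\setminus S_{r^\beta}}e^{y(t)}\le Cr^{-\alpha/2}.
\end{equation}
The last bound is Lemma \ref{outer} with radius $r^\beta$. Integrating \eqref{mono} and using \eqref{moment}, we find
\begin{equation}\label{low}
\int_{\mathcal I}\sigma'\le CL,\qquad\Phi(t)\ge\Phi(s)-C\ge(\omega-\varepsilon)L-C\quad\text{for }t\in\mathcal I.
\end{equation}
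Here $C$ may depend on the fixed number $r_0$. On the other hand, splitting the integral in \eqref{moment} at distance $r^\beta$ gives
\[
\Phi(t)\le(1-\beta)LM_r(t)+\beta LM_{r^\beta}(t)+C.
\]
With \eqref{W} and \eqref{low}, this shows that $\beta M_{r^\beta}\ge\beta\omega-2\varepsilon-C/L$. So $M_{r^\beta}\ge\omega/4$ on all of $\mathcal I$ if $r$ is small.

By \eqref{V}, on $\mathcal I$ we then have
\[
W'=\sigma'W-\int_{\Omega\setminus S_{r^\beta}}au\le\sigma'W-C^{-1}\omega.
\]
We integrate over $\mathcal I$ and use \eqref{W} and \eqref{low} to obtain
\[
\omega r^{-\alpha}\le Cr^{-\alpha/2}\Big(1+\log\frac1r\Big).
\]
This is impossible for small $r$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}.}
A bounded solution satisfies (i) by Theorem \ref{known}. Let the solution be unbounded, and define $S$ by \eqref{S}. By Proposition \ref{resid} and Lemma \ref{exp}(b), $e^{y(t)}$ is bounded in $L^2$ on compact subsets of $\Ob\setminus S$ for large $t$. By Lemma \ref{reg}, on such sets $y(t)$ is bounded and $u(t)$ is bounded in a H\"older norm. Since $u(t)\to0$ in $L^1$ there, the convergence is locally uniform.

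The lower bounds for $m_j(t)$ follow from Lemma \ref{heavy}, and the bounds for $v$ from \eqref{rates}. Near each $x_j$ there is a heavy ball of radius $A^{-1/(4q)}$, so that $\sup_{B_r(x_j)}u\ge A^{1/(2q)}\ge t^{1/C}$.

It remains to bound $m_*(S)$. We argue as in the improved Moser--Trudinger inequality of Chen and Li \cite{CL2}. Choose disjoint neighborhoods $U_j$ of the points $x_j$, which are discs for interior points and conformal images of half-discs for boundary points. For large $t$, $w\le K$ on their relative boundaries, with a fixed $K$. On a disc $B$, Moser's inequality \cite{Mos} gives
\[
\log\int_Be^\varphi\le\frac1{16\pi}\int_B|\nabla\varphi|^2+C,\qquad\varphi\in H_0^1(B).
\]
We apply it to $(w-K)_+$, after even reflection if $x_j\in\partial\Omega$. Since $\mu(t;U_j)>\eta$, we get
\[
m_*(x_j)\log A\le\frac12\int_{U_j}|\nabla w|^2+C.
\]
Summation yields $m_*(S)\log A\le J+M\log A+C$. As $J\le\F(0)+C$ and $A\to\infty$, we conclude that $m_*(S)\le M$. Equality is excluded because $M\notin4\pi\N$.\qed

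\section{Stability and Location of the Blowup Set}
Proposition \ref{dich} and the definition \eqref{S} give a criterion that involves only one instant of time. For any measurable $E\subset\Ob$,
\begin{equation}\label{crit}
\F(t)\le-F_0,\quad\mu(t;\Ob\setminus E)\le\eta\quad\Longrightarrow\quad\text{collapse occurs and }S\subset E_{3\rho(t)}.
\end{equation}
The constants here and in \eqref{rho} are structural.

\medskip
\noindent\textbf{Proof of Theorem \ref{T2}.}
Choose $I$ and $Z$ so that they apply to a neighborhood of $(u_0,v_0)$ in $\mathcal X$. By \eqref{Fdec} and Lemma \ref{finite}, there is $t$ such that
\[
\F(t)<-F_0,\qquad3\rho(t)<\varepsilon/2,\qquad\mu(t;\Ob\setminus S_{\varepsilon/2})<\eta.
\]
By Theorem \ref{known}, these inequalities persist for nearby data, with the same set $S_{\varepsilon/2}$. Now apply \eqref{crit}.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{T3}.}
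We use convex combinations of concentrated functions, as in the variational theory of Liouville-type equations \cite{DM}. Let $T=\{x_1,\dots,x_k\}$. For small $\lambda>0$, take smooth probability densities $\phi_j\le C\lambda^{-2}$ on $\Ob$, supported in $B_\lambda(x_j)$. For $s$ in the simplex $\Sigma=\{s\in[0,1]^k:\sum s_j=1\}$, set
\[
u_0=M\sum_js_j\phi_j,\qquad v_0=(1-\Delta)^{-1}u_0.
\]
Since $v_0=w(0)$, we may take $I=\{M\}$ and $Z=1$ for all $s$ and $\lambda$.

We have $\F(0)=\io u_0\log u_0-\frac12\io u_0v_0$. By \eqref{yw}, \eqref{Glow} and the Cauchy--Schwarz inequality,
\[
\F(0)\le2M\Big(1-M\sum_j\frac{s_j^2}{m_*(x_j)}\Big)\log\frac1\lambda+C
\le-2M\Big(\frac M{m_*(T)}-1\Big)\log\frac1\lambda+C.
\]
Thus $\F(0)\to-\infty$ and $\rho(0)\to0$ as $\lambda\to0$, uniformly in $s$. By \eqref{FJ}, also $A(0)\to\infty$ uniformly. If $\lambda<\varepsilon/4$, then $y(0)$ is bounded independently of $s$ and $\lambda$ outside $\bigcup_{s_j>0}B_{\varepsilon/2}(x_j)$. We can therefore fix $\lambda$ so that, by \eqref{crit} at $t=0$, each of these solutions collapses onto a nonempty set
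\begin{equation}\label{face}
S(s)\subset\bigcup_{j:\,s_j>0}B_\varepsilon(x_j).
\end{equation}

By Theorem \ref{T2}, the sets
\[
\Sigma_j=\{s\in\Sigma:\ S(s)\cap\overline{B_\varepsilon(x_j)}\ne\emptyset\}
\]
are closed. By \eqref{face}, each $s\in\Sigma$ belongs to $\Sigma_j$ for some $j$ with $s_j>0$. The Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM} states that closed sets with this property have a common point $s$. For this $s$, the set $S(s)$ lies in $T_\varepsilon$ and meets every $\overline{B_\varepsilon(x_j)}$, as required.\qed

\medskip
\noindent\textbf{Proof of Corollary \ref{C1}.}
If $M<8\pi$, then $m_*(S)<M$ forces $S$ to be a single boundary point. This proves the first assertion.

To prescribe $x_0$, let $U$ be a small closed boundary arc centered at $x_0$ in the first case, and a small closed disc in $\Omega$ centered at $x_0$ in the second. For $x\in U$, apply the preceding construction to $T=\{x\}$, using normalized translates of one bump function. The estimates are uniform in $x$, so for small $\lambda$ the blowup set lies in $B_\varepsilon(x)$. For small $\varepsilon$, the bound $m_*(S)<M$ shows that it is a single point $\xi(x)$, which lies on $\partial\Omega$ in the first case. The map $\xi$ is continuous by Theorem \ref{T2}.

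If $\varepsilon$ is small compared with the size of $U$, then $x\mapsto x_0+x-\xi(x)$ maps $U$ into itself, where we use the arclength coordinate in the first case. By Brouwer's theorem this map has a fixed point $x$, and then $\xi(x)=x_0$.\qed

\end{document}
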